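\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmI}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\Fr}{{\mathcal Fr(\mathcal C)}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\dSN}{\mathbb S\mathrm N}
\newcommand{\UC}{\mathrm{UCor}}
\newcommand{\dUC}{\mathbb U\mathrm{Cor}}
\newcommand{\FF}{\mathrm F}
\newcommand{\dBord}{\mathbb{OC}\mathrm{Bord}_2^{\mathrm{or}}}
\newcommand{\dProf}{\mathbb P\mathrm{rof}_{\Bbbk}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
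{\Large\bf Invertibility of universal correlators\\[6pt] via discs and sewing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\sc Abstract}\\[3pt]
Fuchs, Schweigert and Yang have shown that field functors and universal
correlators form an equivalence between two string-net modular functors: that of
a pivotal tensor category $\cC$, and that of the bicategory of
$\Delta$-separable symmetric Frobenius algebras in $\cC$. We give a simpler
proof, which studies the inclusion of $\cC$-colored string nets instead.
\\
The inclusion is the identity on discs. By sewing it is therefore bijective on
every connected surface with boundary, and the identity $\mu\circ\Delta=\id$
settles circles and closed surfaces. The universal correlator is a left inverse
of the inclusion and hence invertible. That it is well defined, which is an
input of the earlier proof, comes out as a consequence.

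\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

The string-net approach to two-dimensional conformal field theory
\cite{FSY22,FSY25} attaches two modular functors to a pivotal tensor category
$\cC$. The first, $\SN_\cC$, is built from $\cC$-colored graphs on surfaces and
describes conformal blocks. The second, $\SN_\Fr$, takes its colors from the
bicategory $\Fr$ of $\Delta$-separable symmetric Frobenius algebras, bimodules
and bimodule morphisms in $\cC$, and describes world sheets with defects.
Trading each region of a world sheet for a network of Frobenius lines leads from
the second to the first. This yields two kinds of data:
\begin{itemize}
\item
for every one-manifold $\ell$, a \emph{field functor}
$\FF_\ell\colon\SN_\Fr(\ell)\to\SN_\cC(\ell)$;
\item
for every open-closed bordism $\Sigma\colon\ell\nrightarrow\ell'$, a
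\emph{universal correlator}, with components
$\UC\colon\SN_\Fr(\Sigma;a,a')\to\SN_\cC(\Sigma;\FF_\ell a,\FF_{\ell'}a')$.
\end{itemize}
Fuchs, Schweigert and Yang \cite{FSY26} promote both modular functors to double
functors and combine these data into one monoidal vertical transformation
$\dUC$. Their main result (Theorem 5.11 there, which includes their Theorems 3.1
and 3.4) reads:

\begin{thmI}
Let $\cC$ be a $\Bbbk$-linear pivotal tensor category. Then
$\dUC\colon\dSN_\Fr\Rightarrow\dSN_\cC$ is an equivalence, and it lifts to a
monoidal pseudonatural equivalence $\SN_\Fr\simeq\SN_\cC$ of modular functors.
In particular, each field functor is part of an adjoint equivalence, and each
universal correlator is an isomorphism.
\end{thmI}

Their proof is the only one we are aware of. It starts from the theorem of
\cite{FSY25} that the Frobenius-graph prescription respects all skein relations.
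It then constructs a counit for each idempotent on a cylinder and checks that
this counit is invertible and natural. Next it inverts the universal correlator
by absorbing Frobenius graphs into the regions that contain them. Finally it
passes to bicategories by way of weakly invertible 2-cells. One may ask:

\begin{quote}
{\bf Question:} How much of the calculus of Frobenius graphs does the
invertibility depend on?
\end{quote}

It depends only on the separability identity $\mu\circ\Delta=\id$. To see this
we go in the opposite direction. Let $\cB$ be any pivotal bicategory with a
distinguished object $*$, and let $\cC=\cB(*,*)$. A $\cC$-colored string net is
in particular $\cB$-colored, which gives a monoidal vertical transformation
$\iota\colon\dSN_\cC\Rightarrow\dSN_\cB$. We show (Theorem \ref{thm:iota}):

\begin{thmI}
Suppose that each identity 1-morphism of $\cB$ is a retract of a 1-morphism that
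factors through $*$. Then $\iota$ is an equivalence on all completed cylinder
categories and a bijection on all string-net spaces.
\end{thmI}

The proof has three steps.
\begin{itemize}
\item
On a disc with $\cC$-colored boundary, $\iota$ is the identity of a morphism
space of $\cC$.
\item
A connected surface with non-empty $\cC$-colored boundary can be cut into a disc
along arcs whose ends have color $*$. The strands that cross such an arc compose
to an object of $\cC$. Hence $\iota$ is bijective on these surfaces, among them
the annulus, without any hypothesis on $\cB$.
\item
The hypothesis makes every decorated circle a retract of a $\cC$-colored one.
This gives the equivalence for circles, and one more cut deals with closed
surfaces.
\end{itemize}
For $\cB=\Fr$ we have $\dUC\circ\iota=\id$, so $\dUC$ is invertible because
$\iota$ is. Frobenius graphs play no part in this argument. We look at them only
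in order to recover the existence of $\dUC$, which follows quickly once $\iota$
is known to be injective. We import two general results, both of which are also
used in \cite{FSY26}: the sewing theorem, which makes string nets a modular
functor in the first place, and the passage from monoidal double categories to
monoidal bicategories \cite{WS19}.

\medskip

Several ingredients are due to others. The inclusion and the relation
$\dUC\circ\iota=\id$ appear in \cite[Sect.\,3]{FSY26}, and our Lemma
\ref{lem:inflate} is a variant of the pictorial identity in the proof of
\cite[Thm.\,3.4]{FSY26}. The principle that the open sector of a modular functor
is governed by discs is developed in \cite{MW24}. For the circle, the closest
precedent is the proof in \cite{NY18} that weakly Morita equivalent
$C^*$-tensor categories have Morita equivalent tube algebras, which uses the
tube algebra of a 2-category; see also \cite[Sect.\,1]{MoW14}. Factoring a
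Frobenius algebra into two 1-morphisms goes back to \cite{Mu03}, and our
hypothesis says that each object is a condensate of $*$ in the sense of
\cite{GJ19}. Inserting and inflating small defect loops is a familiar device
\cite{FFRS09,CR16}.

\medskip

Section \ref{sec:background} fixes the setting. Section \ref{sec:iota} treats
the inclusion and contains the heart of the argument. In Section \ref{sec:ucor}
we turn to field functors and universal correlators, and in Section
\ref{sec:double} we deduce the double categorical and bicategorical statements.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Background on string nets} \label{sec:background}

We recall the construction of \cite[Sect.\,3]{FSY25}, in the notation of
\cite{FSY26}. Manifolds are compact and oriented, and corners are smoothed
tacitly. Let $\Bbbk$ be a field and $\cB$ a $\Bbbk$-linear strictly pivotal
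bicategory with a distinguished object $*$. We write composites of 1-morphisms
by juxtaposition, in diagrammatic order.

A \emph{decoration} of a one-manifold $\ell$ marks finitely many interior
points, labels them by 1-morphisms, and colors the remaining segments compatibly
by objects. Segments that contain an end point of $\ell$ have color $*$. A
\emph{diagram} on a surface $\Sigma$ is a finite embedded graph whose faces,
edges and inner vertices carry objects, 1-morphisms and 2-morphisms. It induces
a decoration of $\partial\Sigma$. Reversing an edge or a marked point while
dualizing its label has no effect. The \emph{string-net space}
$\sn_\cB(\Sigma;a)$ is spanned by the diagrams that induce $a$, modulo isotopy
and the relations of the graphical calculus of $\cB$ in embedded discs. Disjoint
unions go to tensor products. For a disc $D$ whose boundary labels, read from a
segment of color $A$, are $X_1,\dots,X_n$, evaluation is an isomorphism
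\begin{equation} \label{eq:disc}
  \sn_\cB(D;a)\cong\Hom_{\cB(A,A)}(\id_A,X_1\cdots X_n).
\end{equation}

For an open-closed bordism $\Sigma\colon\ell\nrightarrow\ell'$ and decorations
$a$ of $\ell$ and $a'$ of $\ell'$, the space $\sn_\cB(\Sigma;a,a')$ is defined
by giving the free boundary the color $*$ and no marked points. We write the
sewing of string nets as composition. The \emph{cylinder category}
$\sn_\cB(\ell)$ has decorations as objects and string nets on $\ell\times[0,1]$
as morphisms. \emph{Fusing} consecutive marked points into one, labeled by the
composite 1-morphism, gives an isomorphic object.

We need the \emph{sewing theorem} (\cite[Sect.\,3]{FSY25}; compare
\cite[Thm.\,4.4.2]{Wa06}). Let $\Sigma'$ be obtained by cutting $\Sigma$ along a
properly embedded one-manifold $\ell$ whose end points lie in segments of $a$ of
color $*$. Then sewing is an isomorphism
\begin{equation} \label{eq:sew}
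  \int^{b\in\sn_\cB(\ell)}\sn_\cB(\Sigma';a,b,b)
  \xrightarrow{\ \cong\ }\sn_\cB(\Sigma;a),
\end{equation}
where $b$ decorates the two copies of $\ell$. The inverse makes a diagram
transverse to $\ell$ and cuts it. It respects isotopy because an isotopy
decomposes into isotopies supported away from $\ell$ and isotopies supported in
a collar of $\ell$, and the latter give coend relations. It respects a local
relation because the disc of the relation can be moved off $\ell$. In
particular, the standing assumption $\mathrm{End}(\id_A)=\Bbbk$ of \cite{FSY25}
is not needed here.

As in \cite{FSY26}, $\SN_\cB(\ell)$ is the idempotent completion of
$\sn_\cB(\ell)$; adjoining finite direct sums as well would not affect what
follows. Its objects are pairs $(a,p)$ with $p$ an idempotent on $a$, and
\[
  \SN_\cB\big(\Sigma;(a,p),(a',p')\big)=p'\circ\sn_\cB(\Sigma;a,a')\circ p .
\]
We call a linear functor a \emph{Morita embedding} if it is fully faithful and
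every object of its target is a retract of an object in its image. Such a
functor induces an equivalence of idempotent completions.

The double category $\dBord$ has one-manifolds as objects, embeddings as
vertical morphisms, open-closed bordisms as horizontal morphisms, and isotopy
classes of embeddings of bordisms as 2-cells. The double category $\dProf$
consists of linear categories, functors, profunctors and natural
transformations. An embedding $f$ acts on decorations and diagrams by a map
$f_*$, which pushes them forward and colors the complement of the image by $*$.
This preserves local relations, and it commutes with sewing and disjoint union
already for diagrams. Together with \eqref{eq:sew}, this makes $\SN_\cB$ a
symmetric monoidal double functor $\dSN_\cB\colon\dBord\to\dProf$. Its
constraints $\SN_\cB(\ell)\otimes\SN_\cB(\ell')\to\SN_\cB(\ell\sqcup\ell')$ and
$\Bbbk\to\SN_\cB(\emptyset)$ are Morita embeddings. We treat them as lax
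constraints; they become invertible as profunctors (Lemma \ref{lem:lift}).

A \emph{monoidal vertical transformation}
$\theta\colon\dSN_\cB\Rightarrow\dSN_{\cB'}$ consists of linear functors
$\theta_\ell\colon\SN_\cB(\ell)\to\SN_{\cB'}(\ell)$ and linear maps
$\theta_\Sigma\colon\SN_\cB(\Sigma;a,a')\to
\SN_{\cB'}(\Sigma;\theta_\ell a,\theta_{\ell'}a')$. The maps must agree with the
functors on cylinders, and both must commute with sewing, embeddings and
disjoint unions.

\begin{rem} \label{rem:unmarked}
We require a circle of color $A\ne*$ to carry at least one marked point, which
may be labeled by $\id_A$. This replaces each cylinder category by an equivalent
full subcategory, stable under embeddings and disjoint unions. The convention is
needed only to make the field functors strictly natural. They let a Frobenius
line end on such a circle, and on an unmarked circle no choice of end point is
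invariant under rotations.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The inclusion as an equivalence} \label{sec:iota}

Put $\cC=\cB(*,*)$, and identify it with the full sub-bicategory on $*$. Thus a
decoration or diagram is \emph{$\cC$-colored} if all its segments or faces have
color $*$. For a $\cC$-colored decoration $x$ of $\partial\Sigma$, regarding
$\cC$-colored diagrams as $\cB$-colored gives a linear map
\begin{equation} \label{eq:iota}
  \iota\colon\ \sn_\cC(\Sigma;x)\longrightarrow\sn_\cB(\Sigma;x).
\end{equation}
These maps do nothing to diagrams. Hence they define functors
$\iota_\ell\colon\sn_\cC(\ell)\to\sn_\cB(\ell)$ and, after completion, a
monoidal vertical transformation $\iota\colon\dSN_\cC\Rightarrow\dSN_\cB$. We
say that $\iota$ is \emph{bijective on $\Sigma$} if \eqref{eq:iota} is bijective
for every $\cC$-colored $x$.

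\subsection{Surfaces with boundary reduce to discs} \label{sec:open}

We start with a standard property of coends.

\begin{lem} \label{lem:coend}
Let $j\colon\mathcal X\to\mathcal Y$ be a Morita embedding and
$T\colon\mathcal Y^{\mathrm{op}}\otimes\mathcal Y\to\mathrm{Vect}_\Bbbk$ a
linear functor. Then the canonical map $\int^{x}T(jx,jx)\to\int^{y}T(y,y)$ is
bijective.
\end{lem}

\begin{proof}
We may assume that $j$ is the inclusion of a full subcategory. For each $y$
choose $x\in\mathcal X$ and morphisms $s\colon y\to x$ and $r\colon x\to y$ with
$rs=\id$, taking identities if $y\in\mathcal X$. Send $t\in T(y,y)$ to
$T(r,s)\,t\in T(x,x)$. This takes a coend relation for $f\colon y\to y'$ to one
for $s'fr\colon x\to x'$, and the induced map is a two-sided inverse.
\end{proof}

\begin{lem} \label{lem:cut}
Let $x$ be a $\cC$-colored decoration of $\partial\Sigma$. Let $\Sigma'$ be
obtained by cutting $\Sigma$ along an arc or circle $\ell$ that avoids the
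marked points. If $\iota_\ell$ is a Morita embedding and $\iota$ is bijective on
$\Sigma'$, then \eqref{eq:iota} is bijective.
\end{lem}

\begin{proof}
Every segment of $x$ has color $*$, so \eqref{eq:sew} applies to both $\cC$ and
$\cB$. It identifies \eqref{eq:iota} with the composite
\[
  \int^{y\in\sn_\cC(\ell)}\!\!\sn_\cC(\Sigma';x,y,y)
  \to\int^{y\in\sn_\cC(\ell)}\!\!\sn_\cB(\Sigma';x,y,y)
  \to\int^{b\in\sn_\cB(\ell)}\!\!\sn_\cB(\Sigma';x,b,b).
\]
The first map is bijective by assumption, and the second by Lemma
\ref{lem:coend}.
\end{proof}

\begin{prop} \label{prop:open}
For any $\cB$, the inclusion $\iota$ is bijective on every surface without
closed components. In particular, each $\iota_\ell$ is fully faithful.
\end{prop}

\begin{proof}
On a disc, \eqref{eq:disc} identifies $\iota$ with the identity map of
$\Hom_\cC(\one,X_1\otimes\cdots\otimes X_n)$. So $\iota_\ell$ is fully faithful
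when $\ell$ is an interval. It is then also essentially surjective: both ends of
$\ell$ have color $*$, so fusing all marked points leaves a $\cC$-colored
decoration. Lemma \ref{lem:cut} therefore applies to cuts along arcs.

Now let $\Sigma$ be connected, with non-empty boundary, and not a disc. Given
$x$, choose a non-separating arc that avoids the marked points. The cut surface
is connected, has non-empty boundary, and has smaller first Betti number. The
claim for $\Sigma$ follows by induction. For disconnected surfaces take tensor
products.
\end{proof}

\subsection{Bubbles settle circles and closed surfaces}

\begin{defn}
We say that $\cB$ \emph{has bubbles} if for every object $A$ there are
1-morphisms $P_A\colon *\to A$ and $Q_A\colon A\to *$ and 2-morphisms
\begin{equation} \label{eq:bubble}
  \Delta_A\colon\id_A\Rightarrow Q_AP_A,\qquad
  \mu_A\colon Q_AP_A\Rightarrow\id_A,\qquad\text{with}\quad
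  \mu_A\circ\Delta_A=\id .
\end{equation}
We fix such data, taking identities for $A=*$.
\end{defn}

Assume that $\cB$ has bubbles, and let $a$ be a decoration of $\ell$. The
identity of $a$ consists of one strip for each segment. By \eqref{eq:bubble} we
may insert a bubble in each strip of color $A\ne*$:
\[
\begin{tikzpicture}[baseline=-0.5ex,scale=0.85]
  \fill[gray!25] (0,-1.35) rectangle (2.6,1.35);
  \draw[very thick] (0,-1.35) node[below]{$X$} -- (0,1.35);
  \draw[very thick] (2.6,-1.35) node[below]{$Y$} -- (2.6,1.35);
  \node at (1.3,0) {$A$};
\end{tikzpicture}
\qquad=\qquad
\begin{tikzpicture}[baseline=-0.5ex,scale=0.85]
  \fill[gray!25] (0,-1.35) rectangle (4,1.35);
  \draw[very thick] (0,-1.35) node[below]{$X$} -- (0,1.35);
  \draw[very thick] (4,-1.35) node[below]{$Y$} -- (4,1.35);
  \filldraw[fill=white,thick] (2,0) circle (0.7);
  \fill (2,0.7) circle (2.2pt);
  \fill (2,-0.7) circle (2.2pt);
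  \node at (2,1.02) {$\mu_A$};
  \node at (2,-1.06) {$\Delta_A$};
  \node at (0.9,0.4) {$Q_A$};
  \node at (3.1,0.4) {$P_A$};
  \node at (2,0.28) {$*$};
  \draw[dashed] (-0.4,0) -- (4.4,0);
\end{tikzpicture}
\]
Cut the cylinder at the dashed level. On the cut, each marked point
$X\colon B\to A$ of $a$ is flanked by $P_B$ and $Q_A$, and the segments between
these triples have color $*$. Fusing each triple to $P_BXQ_A$ gives a
$\cC$-colored decoration $a^\flat$ with the same marked points as $a$. The two
halves of the cylinder become morphisms
\begin{equation} \label{eq:retract}
  s_a\colon a\to a^\flat,\qquad r_a\colon a^\flat\to a,
  \qquad\text{with}\quad r_a\circ s_a=\id_a .
\end{equation}
This is all that remains to be known about $\cB$.

\begin{thm} \label{thm:iota}
If $\cB$ has bubbles, then $\iota$ is bijective on every surface. Moreover, each
$\iota_\ell\colon\SN_\cC(\ell)\to\SN_\cB(\ell)$ is an equivalence, and each
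$\iota_\Sigma\colon\SN_\cC(\Sigma;x,x')\to\SN_\cB(\Sigma;\iota x,\iota x')$ is
bijective.
\end{thm}

\begin{proof}
By Proposition \ref{prop:open} and \eqref{eq:retract}, each
$\iota_\ell\colon\sn_\cC(\ell)\to\sn_\cB(\ell)$ is a Morita embedding, and so
becomes an equivalence upon completion. Cutting a closed connected surface along
a small circle leaves no closed component. So $\iota$ is bijective on it by
Proposition \ref{prop:open} and Lemma \ref{lem:cut}, and hence on all surfaces.
These bijections commute with sewing, so they restrict to the images of
idempotents.
\end{proof}

\begin{rem}
A preimage under \eqref{eq:iota} can be found explicitly. Triangulate $\Sigma$
transversally to the given diagram and put a bubble around each interior vertex
of the triangulation. Then fuse the strands that cross each interior edge, and
evaluate in each triangle. The result is $\cC$-colored. A reader who takes the
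existence of universal correlators for granted can use this in place of Section
\ref{sec:open}, since for $\cB=\Fr$ they provide a left inverse of $\iota$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Universal correlators as the inverse of the inclusion} \label{sec:ucor}

From now on $\cC$ is a $\Bbbk$-linear pivotal tensor category, taken to be
strictly pivotal. We use that idempotents split in $\cC$, but no semisimplicity,
finiteness or sphericality. The objects of $\Fr$ are the symmetric Frobenius
algebras $(A,\mu,\eta,\Delta,\varepsilon)$ in $\cC$ with $\mu\circ\Delta=\id_A$.
Its 1-morphisms are bimodules, composed by the relative tensor product. The
distinguished object is $\one$, and $\Fr(\one,\one)=\cC$. We write $uX$ for the
object that underlies a bimodule $X$.

Let $P_A$ be $A$ as a $\one$-$A$-bimodule and $Q_A$ be $A$ as an
$A$-$\one$-bimodule. Then $Q_AP_A=A\otimes A$, and $\Delta$ and $\mu$ are
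bimodule morphisms satisfying \eqref{eq:bubble}. Thus \emph{$\Fr$ has bubbles},
and Theorem \ref{thm:iota} applies. For a $B$-$A$-bimodule $X$ we identify
$P_BXQ_A=B\otimes_BX\otimes_AA$ with $uX$. Then $a^\flat$ is obtained by
applying $u$ to the labels of $a$.

\subsection{Field functors and universal correlators are invertible}

We recall their definition \cite{FSY22,FSY25,FSY26}. The morphisms $\mu$ and
$\Delta$ induce the canonical projection $\pi\colon X\otimes Y\to X\otimes_AY$
and a section $\sigma$ of it, and likewise for more factors. The
\emph{conjugate} of a 2-morphism
$\varphi\colon X_1\cdots X_m\Rightarrow Y_1\cdots Y_n$ of $\Fr$ is
\begin{equation} \label{eq:conj}
  \sigma\circ u\varphi\circ\pi\colon\
  uX_1\otimes\cdots\otimes uX_m\longrightarrow uY_1\otimes\cdots\otimes uY_n .
\end{equation}
Here $\pi$ means $\eta$ if $m=0$, and $\sigma$ means $\varepsilon$ if $n=0$. The
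pivotal structure of $\Fr$ is inherited from $\cC$: one has
$u(X^\vee)=(uX)^\vee$, and the duality morphisms of $X$ are the unique bimodule
morphisms whose conjugates are the duality morphisms of $uX$.

Call a diagram \emph{cellular} if each face of color $A\ne\one$ is either an
open disc, or a half-disc that meets $\partial\Sigma$ in a single segment. Every
diagram can be made cellular, without changing its class, by adding edges
labeled by identity bimodules. First cut off a half-disc along each boundary
segment of color $A\ne\one$, which is possible by Remark \ref{rem:unmarked}, and
then subdivide what remains.

For a cellular diagram $\Gamma$, let $u\Gamma$ be the $\cC$-colored diagram
obtained by applying $u$ to the edges and conjugating the vertices. The added
edges turn into Frobenius lines, joined by (co)products and (co)actions. They
form the full Frobenius graphs of \cite{FSY22}. Universal correlators and field
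functors are given by
\begin{equation} \label{eq:def}
  \UC[\Gamma]=[u\Gamma],\qquad \FF_\ell(a,p)=\big(a^\flat,\UC(p)\big),
\end{equation}
with $\FF_\ell$ acting on morphisms by $\UC$.

\begin{prop} \label{prop:exist}
The prescription \eqref{eq:def} gives a well-defined monoidal vertical
transformation $\dUC\colon\dSN_\Fr\Rightarrow\dSN_\cC$, and
$\dUC\circ\iota=\id$.
\end{prop}

This is known \cite{FSY25,FSY26}, and its first half is presupposed by the
statement of the main theorem. We nevertheless derive it from Theorem
\ref{thm:iota} in the next subsection. No other property of $\dUC$ will be used.

\begin{thm} \label{thm:invertible}
Each field functor $\FF_\ell$ is an equivalence with quasi-inverse $\iota_\ell$.
For every bordism $\Sigma\colon\ell\nrightarrow\ell'$ and all
$a\in\SN_\Fr(\ell)$ and $a'\in\SN_\Fr(\ell')$, the universal correlator
\[
  \UC\colon\ \SN_\Fr(\Sigma;a,a')\longrightarrow
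  \SN_\cC(\Sigma;\FF_\ell a,\FF_{\ell'}a')
\]
is an isomorphism.
\end{thm}

\begin{proof}
The functor $\FF_\ell$ is a left inverse of the equivalence $\iota_\ell$. If $a$
and $a'$ are in the image of $\iota$, then $\UC$ is a left inverse of the
bijection $\iota_\Sigma$. The general case follows because $\UC$ is natural in
$a$ and $a'$, and $\iota_\ell$ and $\iota_{\ell'}$ are essentially surjective.
\end{proof}

\subsection{Universal correlators are well defined}

\begin{lem} \label{lem:inflate}
For a cellular diagram $\Gamma$ on a bordism, with boundary decorations $a$ and
$a'$, we have $\iota[u\Gamma]=s_{a'}\circ[\Gamma]\circ r_a$.
\end{lem}

\begin{proof}
Since $A$ is symmetric, its Frobenius form identifies $A$ with its dual in such
a way that both evaluations become $\varepsilon\mu$ and both coevaluations
become $\Delta\eta$. These are the conjugates of
\[
  \varepsilon\colon P_AQ_A\Rightarrow\one,\quad
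  \mu\colon Q_AP_A\Rightarrow A\qquad\text{and}\qquad
  \eta\colon\one\Rightarrow P_AQ_A,\quad
  \Delta\colon A\Rightarrow Q_AP_A .
\]
So $Q_A$ is the dual of $P_A$, and these four morphisms are the caps and cups of
a $P_A$-line. In particular, a bubble is a closed $P_A$-line around an empty
disc of color $\one$.

Let $N$ be a thin regular neighborhood of the graph of $\Gamma$. In each face of
color $A\ne\one$, draw a $P_A$-line along the frontier of $N$, and recolor the
part outside $N$ by $\one$. At the boundary, fuse triples of points as in the
definition of $a^\flat$. We compute the class of this diagram in two ways.

First shrink the new lines. In a disc face the new line is a bubble, and can be
removed. In a half-disc face it is an arc parallel to the boundary segment.
Pushed into a collar of the boundary, it becomes the cap of $r_a$ or the cup of
$s_{a'}$ at that segment. So the class is $s_{a'}\circ[\Gamma]\circ r_a$.

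Alternatively, fuse each edge $X$ with the lines next to it into one edge
labeled by $P_BXQ_A=uX$. Near a vertex $\varphi$ the new lines form a cap $\mu$
between any two adjacent inputs and a cup $\Delta$ between any two adjacent
outputs. They form a cup $\eta$ if there is no input, and a cap $\varepsilon$ if
there is no output. So a neighborhood of the vertex evaluates to the conjugate
\eqref{eq:conj}. In particular a bend of an $X$-edge turns into a bend of a
$uX$-edge, so that fusing is consistent with reversing edges. The class is
therefore $\iota[u\Gamma]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
By Lemma \ref{lem:inflate} and Theorem \ref{thm:iota}, the prescription
\eqref{eq:def} computes the linear map
\[
  \UC(v)=\iota^{-1}(s_{a'}\circ v\circ r_a),\qquad v\in\sn_\Fr(\Sigma;a,a').
\]
Hence it respects all skein relations and is independent of all choices. It
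commutes with sewing because $r_a\circ s_a=\id_a$. Thus $\UC(p)$ is idempotent
if $p$ is, $\FF_\ell$ is a functor, and $\UC$ restricts to the completed spaces.
The construction of $a^\flat$, $r_a$ and $s_a$ does nothing to segments of color
$\one$. So it commutes with embeddings and disjoint unions, and therefore so
does $\UC$. Finally, if $a$ is $\cC$-colored, then $a^\flat=a$ and
$r_a=s_a=\id_a$, which gives $\dUC\circ\iota=\id$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The equivalence of modular functors} \label{sec:double}

In $\dBord$ and $\dProf$ every vertical morphism has a companion: the mapping
cylinder for an embedding, and the profunctor $\Hom(j-,-)$ for a functor $j$.
For symmetric monoidal double categories with companions, Wester Hansen and
Shulman prove the following \cite[Thms.\,1.1, 1.2 and Sect.\,5]{WS19}.
\begin{itemize}
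\item
The horizontal bicategories are symmetric monoidal. A vertical transformation
$\theta$ induces an oplax transformation $\widehat\theta$ of the horizontal
pseudofunctors, whose components are the companions of those of $\theta$. Call
$\theta$ \emph{horizontally strong} if $\widehat\theta$ is pseudonatural.
\item
A lax symmetric monoidal double functor with horizontally strong constraints
induces a lax symmetric monoidal pseudofunctor, whose constraints are the
induced transformations. If $\theta$ is a horizontally strong monoidal vertical
transformation between two such double functors, then $\widehat\theta$ is
monoidal.
\end{itemize}
For the target $\dProf$ these conditions are checked with the Yoneda lemma.

\begin{lem} \label{lem:lift}
Let $\theta\colon G\Rightarrow H$ be a vertical transformation between double
functors with values in $\dProf$. Suppose that its components $\theta_\ell$ at
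objects are Morita embeddings, and that its components $\theta_\Sigma$ at
horizontal morphisms consist of bijections. Then $\widehat\theta$ is a
pseudonatural equivalence.
\end{lem}

\begin{proof}
The 2-cell of $\widehat\theta$ at $\Sigma\colon\ell\nrightarrow\ell'$ is the map
\[
  \int^{b\in G(\ell')}G(\Sigma)(a,b)\otimes\Hom(\theta b,y)
  \longrightarrow H(\Sigma)(\theta a,y),\qquad
  v\otimes g\longmapsto g\circ\theta_\Sigma(v).
\]
For $y=\theta c$, full faithfulness and the Yoneda lemma identify it with the
bijection $\theta_\Sigma$. It is natural in $y$, and every $y$ is a retract of
some $\theta c$, so it is always bijective.

The profunctor $\Hom(\theta_\ell-,-)$ has the inverse $\Hom(-,\theta_\ell-)$.
Indeed, one composite is $\Hom(\theta a,\theta a')\cong\Hom(a,a')$. The other is
$\int^a\Hom(y,\theta a)\otimes\Hom(\theta a,y')$, which is $\Hom(y,y')$ by Lemma
\ref{lem:coend} and the Yoneda lemma.
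\end{proof}

We can now complete the proof of the main theorem.

\begin{thm} \label{thm:main}
Let $\cC$ be a $\Bbbk$-linear pivotal tensor category. Then $\iota$ and $\dUC$
form a monoidal adjoint equivalence between the double functors $\dSN_\cC$ and
$\dSN_\Fr$. Moreover, $\dUC$ lifts to a monoidal pseudonatural equivalence
\[
  \widehat{\dUC}\colon\ \SN_\Fr\overset{\simeq}{\Longrightarrow}\SN_\cC
\]
of open-closed modular functors.
\end{thm}

\begin{proof}
We take the identity $\id=\dUC\circ\iota$ as the unit. Let $a\in\SN_\Fr(\ell)$.
Since $\FF_\ell$ is fully faithful and $\FF_\ell\iota_\ell\FF_\ell a=\FF_\ell a$,
there is a unique isomorphism $\zeta_a\colon\iota_\ell\FF_\ell a\to a$ with
$\FF_\ell(\zeta_a)=\id$. For all $v\in\SN_\Fr(\Sigma;a,a')$, all embeddings $f$
of one-manifolds and all $x\in\SN_\cC(\ell)$ we have
\[
  \zeta_{a'}\circ\iota(\UC(v))=v\circ\zeta_a,\qquad
  f_*\zeta_a=\zeta_{f_*a},\qquad
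  \zeta_{a\sqcup a'}=\zeta_a\sqcup\zeta_{a'},\qquad
  \zeta_{\iota x}=\id .
\]
Indeed, in each equation both sides have the same image under $\UC$, which is
injective by Theorem \ref{thm:invertible}. The first two equations say that
$\zeta$ is an invertible modification from $\iota\circ\dUC$ to the identity, and
the third says that it is monoidal. The fourth equation and
$\FF_\ell(\zeta_a)=\id$ are the triangle identities. This proves the first
claim. In particular, each pair $(\iota_\ell,\FF_\ell)$ is an adjoint
equivalence.

Lemma \ref{lem:lift} applies to the monoidal constraints of $\dSN_\Fr$ and
$\dSN_\cC$. So these constraints are horizontally strong and induce
equivalences, and the horizontal pseudofunctors are symmetric monoidal. On the
bordism bicategory, whose 2-morphisms are classes of diffeomorphisms, they are
the modular functors $\SN_\Fr$ and $\SN_\cC$. By Theorem \ref{thm:invertible}
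the lemma also applies to $\dUC$. Thus $\widehat{\dUC}$ is a pseudonatural
equivalence, and it is monoidal by \cite{WS19}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
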